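\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\bar M}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odp}{\mathrm{odp}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sK}{\mathcal K}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\bL}{\mathbb L}
\newcommand{\bE}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
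\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\pagestyle{plain}

\title{Relative orientations for stable maps to surfaces over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the virtual relative canonical bundle of the evaluation map, on the stack of stable maps to a smooth projective surface, is canonically the product of a theta line bundle and a square. This holds on the whole stack, in every genus and over any Noetherian base. For rational curves on del Pezzo surfaces it gives an orientation away from codimension two in every degree, every curve class and every characteristic, removing all the restrictions from a theorem of Kass, Levine, Solomon and Wickelgren. We determine which complex rational surfaces admit such orientations in all classes, and show that there is none for nodal plane curves of positive genus.
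\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $S\to B$ be a smooth projective family of surfaces over a Noetherian scheme. The stack $\M_{g,n}(S)$ of stable maps $(f\colon C\to S,p_1,\dots,p_n)$ has an evaluation map $\ev$ to the fiber power $S^n$. The determinant of the obstruction theory of $\ev$ is a line bundle $\omega_\ev$, equal to the usual relative canonical bundle wherever the stable maps are unobstructed. An \emph{orientation} of $\ev$ over an open set $U\subset S^n$ is a line bundle $\sL$ on $\ev^{-1}(U)$ with an isomorphism $\sL^{\otimes2}\cong\omega_\ev$. We call $\ev$ \emph{orientable in codimension one} if it has an orientation over the complement of a closed set of codimension at least two.

The \emph{degree} of a curve on $S$ will mean its degree with respect to $-K_S$. When the fibers of $S$ are geometrically rational, a \emph{class} is a section $D$ of $\Pic_{S/B}$ of constant degree $d=-K_S\cdot D$, and $\M_{g,n}(S,D)$ denotes the corresponding open and closed substack.

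Kass, Levine, Solomon and Wickelgren \cite[Theorem 1.1]{KLSW} proved that $\ev$ is orientable in codimension one on $\M_{0,d-1}(S,D)$ when $S$ is a del Pezzo surface over a field of characteristic zero, $D$ is not a proper multiple of a $(-1)$-curve, and
\[
K_S^2\ge4,\qquad\text{or}\quad K_S^2=3,\ d\ne6,\qquad\text{or}\quad K_S^2=2,\ d\ge7 .
\]
Over a perfect field of characteristic $p>3$, with a further assumption if $K_S^2=2$, they orient a lift of $\ev$ to a discrete valuation ring \cite[Theorem 1.2]{KLSW}. The set they remove may be a divisor in the special fiber. We show that none of these restrictions is needed.

\begin{theorem}\label{thm:dP}
Let $S\to B$ be a family of del Pezzo surfaces over a Noetherian scheme, let $D$ be a class of degree $d\ge1$, and let $n=d-1$. There is a closed set $A\subset S^n$, of codimension at least two in every fiber over $B$, such that
\[
\ev\colon\M_{0,n}(S,D)\to S^n
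\]
has a canonical orientation over $S^n\setminus A$. The set and the orientation commute with base change and with permutations of the marked points. The orientation is isomorphic to the double point orientation of \cite{KLSW} wherever both are defined.
\end{theorem}

This comes from a formula that needs no hypothesis on the surface, the genus or the stable maps. Let $\pi\colon C\to\M_{g,n}(S)$ be the universal curve, let $P=p_1+\dots+p_n$, and set
\[
\Theta=\bigl(\det R\pi_*\,f^*\omega_{S/B}(P)\bigr)^{-1}.
\]

\begin{theorem}\label{thm:formula}
Let $S\to B$ be any smooth projective family of surfaces and let $g,n\ge0$. There are a canonical line bundle $\sL$ on $\M_{g,n}(S)$ and a canonical isomorphism
\[
\omega_\ev\cong\Theta\otimes\sL^{\otimes2}.
\]
They commute with base change and with permutations of the marked points.
\end{theorem}

Thus $\Theta$ is the only obstruction to an orientation. When $n=d+g-1$ it has a canonical section $\theta$, and the set $A$ in Theorem~\ref{thm:dP} is the image of the zero locus of $\theta$.

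The next result says when the virtual formalism can be dispensed with. Call $D$ \emph{doubled} if on some geometric fiber it is twice the class of a rational curve of degree one. On a del Pezzo surface this means that $D$ is twice a $(-1)$-curve, or that $K_S^2=1$ and $D=-2K_S$.

\begin{theorem}\label{thm:structure}
Keep the notation of Theorem~\ref{thm:dP}.
\begin{enumerate}
\item If $D$ is not doubled, then $A$ can be enlarged, keeping its fiberwise codimension at least two, so that over $S^n\setminus A$ the map $\ev$ is a finite flat local complete intersection morphism of schemes with dualizing sheaf $\omega_\ev$.
\item Let $B$ be the spectrum of a field of characteristic zero. The set $A$ can be chosen so that $\ev^{-1}(S^n\setminus A)$ is a smooth scheme if and only if $D$ is neither doubled nor, geometrically, the class of a cuspidal curve of degree one.
\end{enumerate}
\end{theorem}

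The proof of Theorem~\ref{thm:dP} uses the del Pezzo condition only through the following property.

\begin{hyp}\label{hyp}
Every geometric fiber of $S\to B$ is a rational surface on which each family of integral rational curves of degree $e$ has dimension at most $e-1$. In particular, there are no such curves with $e\le0$.
\end{hyp}

Over $\C$, this is exactly the right condition.

\begin{theorem}\label{thm:iff}
Let $S$ be a smooth projective complex rational surface. The evaluation map on $\M_{0,d-1}(S,D)$ is orientable in codimension one for every class $D$ with $d\ge1$ if and only if $-K_S\cdot\Gamma>0$ for every rational curve $\Gamma\subset S$.
\end{theorem}

For example, the blow-up of $\P^2$ at nine very general points satisfies the condition, and a surface with a $(-2)$-curve does not. The restriction to genus zero is also necessary. Write $M^\odp_{g,n}$ for the locus of unramified maps from smooth curves that are birational onto a nodal image.

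\begin{theorem}\label{thm:genus}
Let $S=\P^2_\C$ and $D=\sO(m)$. Let $0<g<\binom{m-1}2$ and $n=3m+g-1$. Then $\ev$ is not orientable in codimension one, even after restriction to $M^\odp_{g,n}(S,D)$.
\end{theorem}

Orientation problems of this kind originate in the real curve counts of Welschinger \cite{W} and their interpretation as degrees by Solomon \cite{So}. For convex real surfaces, Puignau \cite{Pu} expressed the first Stiefel--Whitney class of the moduli space using boundary divisors contracted by $\ev$; Theorem~\ref{thm:formula} can be viewed as an algebraic counterpart. Itenberg, Kharlamov and Shustin \cite{IKS17} gave an algebro-geometric proof of invariance for real del Pezzo surfaces. Quadratic counts over other fields are due to Levine \cite{Le} and to Kass, Levine, Solomon and Wickelgren \cite{degree}. The cohomology of $f^*\omega_S(P)$ already appears in \cite{Le}, in a criterion for $\ev$ to be \'etale. With rational coefficients, the virtual canonical class in genus zero was computed by de Jong and Starr \cite{dJS}. The failure of real invariance for plane curves of genus one, and for curves with one node, is shown in \cite[\S\S3--4]{IKS03}, where the second case is attributed to Welschinger. Theorem~\ref{thm:genus} concerns orientations and covers all the intermediate genera.

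The idea of orienting $\ev$ by a discriminant of double points is taken from \cite{KLSW}. There it is carried out by classifying the singularities that occur in codimension one, and this is the source of most of the hypotheses. We make no such classification. We place the double points in the Hilbert scheme of two points of the curve, as in Kleiman's multiple point theory \cite{Kl}, and represent them by a perfect complex that makes sense for every stable map (Section~\ref{sec:dp}). Its restriction to the diagonal computes $\omega_\ev\otimes\Theta^{-1}$. The diagonal is the ramification divisor of a double cover, and this produces the square (Section~\ref{sec:orient}). The last step uses a theorem of the cube in the style of Deligne, Elkik and Ducrot \cite{De,El,Du}, which is proved in Appendix~\ref{app}.

\section{Rational curves on a surface}\label{sec:curves}

\subsection{The two line bundles}
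We refer to \cite{AO} for stable maps over a general base. The stack $\M_{g,n}(S,D)$ is proper over $B$. We construct line bundles on it by constructing them on each family $(\pi\colon C\to T,P,f)$ over a Noetherian scheme $T$, compatibly with base change. Differentials and dualizing sheaves are taken relative to $T$ or $B$. For a flat proper morphism $h\colon X\to T$ and a perfect complex $F$ on $X$, let $\lambda_X(F)=\det Rh_*F$ \cite{KM}.

Put $\bL_f=[f^*\Omega_S\to\Omega_C]$, in degrees $-1$ and $0$. Deformations of $f$ that fix the points $f(p_i)$ have tangent space $\Ext^1(\bL_f(P),\sO_C)$ and obstruction space $\Ext^2(\bL_f(P),\sO_C)$. By duality, the standard obstruction theory \cite{BF} of $\ev$ is
\[
\bE=R\pi_*(\bL_f\otimes\omega_C(P)).
\]
It has rank $d+g-1-n$, and by definition
\[
\omega_\ev=\lambda_C(\bL_f\otimes\omega_C(P)),\qquad \Theta=\lambda_C(f^*\omega_S(P))^{-1}.
\]
If $n=d+g-1$, then $f^*\omega_S(P)$ has Euler characteristic zero. Hence $\Theta$ has a canonical section $\theta$, which vanishes exactly where $H^0(C,f^*\omega_S(P))\ne0$.

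\subsection{Dimension estimates}

\begin{lemma}\label{lem:hyp}
Hypothesis~\ref{hyp} holds for del Pezzo surfaces. It also holds for a complex rational surface all of whose rational curves have positive degree.
\end{lemma}

\begin{proof}
In both cases $e\ge1$, so we need only consider families of positive dimension. Such a family is dominant. Beheshti, Lehmann, Riedl and Tanimoto \cite[Theorems 1.1, 1.9 and 1.12]{BLRT} prove that on a del Pezzo surface over an algebraically closed field of any characteristic, no dominant family of rational curves exceeds the expected dimension $e-1$.

In characteristic zero, the general member $f$ of a dominant family is \emph{free}, meaning that $f^*T_S$ is globally generated \cite[II.3.10]{Ko}. It is then unobstructed and moves in dimension $e-1$.
\end{proof}

For the rest of this section assume Hypothesis~\ref{hyp}, and let $g=0$ and $n=d-1$.

\begin{lemma}\label{lem:count}
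Work on a geometric fiber. Consider the reduced curves of degree $e$ that lie in a member of $|D|$ and have $r\ge1$ components, all rational. They form a family of dimension at most $e-r$. The points of $S^n$ having $m$ coordinates on one such curve lie in a closed set of codimension at least $m-e+r$.
\end{lemma}

\begin{proof}
The components belong to finitely many classes. Adding the bounds of Hypothesis~\ref{hyp} gives the first claim. The points in question then depend on at most $(e-r)+m+2(n-m)$ parameters.
\end{proof}

For a connected subcurve $Y\subset C$, let $n_Y$ be its number of marked points, $d_Y$ the degree of $f_*[Y]$, and $\nu_Y$ the number of nodes where $Y$ meets the rest of $C$. If $Y$ is contracted, stability gives $n_Y+\nu_Y\ge3$.

\begin{proposition}\label{prop:theta}
The closed set $A=\ev(\{\theta=0\})$ has codimension at least two in every fiber of $S^n\to B$.
\end{proposition}

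\begin{proof}
Let $s$ be a nonzero section of $f^*\omega_S(P)$ at a geometric point. Let $Y$ be a connected component of the union of those components of $C$ on which $s$ is not identically zero. The section vanishes at the $\nu_Y$ nodes joining $Y$ to the rest, so
\[
n_Y-d_Y\ge\nu_Y .
\]
Since $n-d=-1$, we have $Y\ne C$, and so $\nu_Y\ge1$.

If $Y$ is contracted, then $n_Y\ge\nu_Y$ and $n_Y+\nu_Y\ge3$. Thus $n_Y\ge2$, and the evaluation lies on a diagonal of $S^n$. Otherwise, the reduced curve $f(Y)$ has degree $e\le d_Y$ and contains the images of $n_Y\ge e+1$ marked points. Lemma~\ref{lem:count} gives codimension at least two.
\end{proof}

\section{Structure of the evaluation map}

In this section $S$ is del Pezzo, $g=0$ and $n=d-1$. We prove Theorem~\ref{thm:structure}, which is not needed for the construction of the orientation. Call a stable map \emph{birational} if it contracts no component and the cycle $f_*[C]$ is reduced. This is an open condition, and such maps have trivial automorphism group schemes. Given the image curve and the points $f(p_i)$, there are only finitely many birational stable maps.

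The next three statements concern a geometric fiber of $S\to B$.

\begin{lemma}\label{lem:nonbir}
If $D$ is not doubled, the image under $\ev$ of the non-birational maps has codimension at least two.
\end{lemma}

\begin{proof}
Let the reduced curve $f(C)$ have degree $e$ and $r$ components. Lemma~\ref{lem:count} gives codimension at least $(d-e)+r-1$. If $f_*[C]$ is not reduced, this is at least two unless $r=1$ and $e=d-1$. In that case $e$ divides $d$, so $e=1$ and $D$ is doubled.

Now let $f_*[C]$ be reduced, and let $Y$ be a maximal connected contracted subcurve. Since $C$ is a tree, $r\ge\nu_Y$. If $\nu_Y\ge3$, the same estimate applies. If $n_Y\ge2$, the evaluation lies on a diagonal. Otherwise $n_Y=1$ and $\nu_Y=2$. Then one marked point maps to the intersection of two distinct components of $f(C)$, and the evaluation depends on at most $(d-2)+(n-1)=2n-2$ parameters.
\end{proof}

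\begin{lemma}\label{lem:qf}
Let $W$ be the set of birational maps at which $\ev$ is not quasi-finite. Then $\dim\ev(W)\le2n-2$.
\end{lemma}

\begin{proof}
It suffices to show that $\dim W\le2n-1$. Birational maps with reducible image form a family of dimension at most $(d-2)+n=2n-1$.

Let $V\subset|D|$ be the closure of the set of images of birational maps, so $\dim V\le n$. Let $\Gamma\in V$ be integral. Each $x\in\Gamma$ defines a linear condition on $|D|$, and $\Gamma$ is the only curve satisfying all of them. So a general $x\in\Gamma$ cuts down the dimension of any given positive-dimensional subvariety of $|D|$. By induction, $n$ general points of $\Gamma$ lie on only finitely many members of $V$. The fiber of $W$ over $\Gamma$ therefore has dimension less than $n$, which gives the bound.
\end{proof}

\begin{proposition}\label{prop:smooth}
Suppose the characteristic is zero and $D$ is neither doubled nor the class of a cuspidal curve of degree one. Then the obstructed birational maps in $\M_{0,0}(S,D)$ form a set of dimension at most $d-3$.
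\end{proposition}

\begin{proof}
The obstruction space $\Ext^2(\bL_f,\sO_C)$ is dual to $H^0(\sI\otimes\omega_C)$, where $\sI=\ker(f^*\Omega_S\to\Omega_C)$. Let $f$ be general in an irreducible family of birational maps of dimension at least $d-2$. We show that this group vanishes. By Lemma~\ref{lem:count}, $C$ has at most two components $C_i$.

Let $f_i=f|_{C_i}$ have image $\Gamma_i$ of degree $d_i$, and let $df_i$ have $t_i$ zeros, counted with multiplicity. The subbundle $\sI_i=\ker(f_i^*\Omega_S\to\Omega_{C_i})$ has degree $2+t_i-d_i$. If $\Gamma_i$ moves, then $f_i$ is free, so $t_i\le d_i-2$.

By the Hodge index theorem, a class of degree one has self-intersection at most $1$. A class of degree two has self-intersection at most $2$, unless $K_S^2=1$ and it equals $-2K_S$. So when $d_i=1$, or when $C$ is irreducible and $d=2$, the curve $\Gamma_i$ has arithmetic genus at most one. In these cases $t_i\le1$, with equality only if $\Gamma_i$ is cuspidal.

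If $C$ is irreducible, then either its image moves or $d\le2$. In both cases $\sI\otimes\omega_C$ has degree $t_1-d<0$.

Suppose that $C$ has two components. For dimension reasons the $\Gamma_i$ vary independently, in families of dimension $d_i-1$. Hence $t_i\le d_i$, with equality only for a cuspidal curve of degree one. Equality cannot hold for both components, since $D$ is not doubled.

If $f$ is unramified at the node, then $\sI$ is generated there by the differential of a local equation $xy$ of the two branches. Thus $\sI$ is invertible, and its restriction to $C_i$ is $\sI_i$ twisted down by the node. The line bundle $\sI\otimes\omega_C$ has degree $t_i-d_i$ on $C_i$, so it has no sections.

If some $d_i\ge2$, then $f$ is unramified at the node. Indeed, by generic smoothness a general free curve avoids the singular points of a given curve and meets it transversally.

There remains the case where $d_1=d_2=1$ and $f$ is ramified at the node. Then $\Gamma_1\cdot\Gamma_2\ge2$ and $D^2\le2$, so the $\Gamma_i$ are simply tangent $(-1)$-curves. In formal coordinates, $C=\{uv=0\}$ and $f=(u+v,u^2)$. The form $a\,dx+b\,dy$ lies in $\sI$ only if $(a+2ub,a)=c\,(v,u)$ for some function $c$. Comparing linear terms shows that $a$ and $b$ vanish at the node. A section of $\sI\otimes\omega_C$ therefore restricts on $C_i$ to a section of the degree zero bundle $\sI_i\otimes\omega_C$ having a zero. So it vanishes.
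\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(1) Add to $A$ the image of the closed locus of maps that are non-birational or at which $\ev$ is not quasi-finite. Lemmas~\ref{lem:nonbir} and~\ref{lem:qf} bound its codimension in each fiber. Over the complement, $\ev$ is representable, proper and quasi-finite, hence finite.

There $\bE$ has amplitude $[-1,0]$ and rank zero. Embed the source locally in a smooth $S^n$-scheme of relative dimension $N$. The obstruction theory shows that its ideal is generated by $N$ elements. Since the fibers are finite, these form a regular sequence on each fiber. Thus $\ev$ is flat and a local complete intersection. The map from $\bE$ to the cotangent complex is an isomorphism on $H^0$ and surjective on $H^{-1}$. Both complexes have amplitude $[-1,0]$ and rank zero, so the map is a quasi-isomorphism.

(2) On birational maps, forgetting the marked points is smooth of relative dimension $n$. In the situation of Proposition~\ref{prop:smooth}, the singular locus therefore has dimension at most $2n-2$, and we add the closure of its image to $A$.

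Conversely, suppose $D=2\Gamma$ is doubled. Then $n=1$, and over each point of $\Gamma$ there is a double cover of the normalization with the marked point at a ramification point. This stable map has a nontrivial automorphism, so $\ev^{-1}(S\setminus A)$ is not a scheme. If $D$ is the class of a cuspidal curve of degree one, then $n=0$ and $A$ must be empty. The normalization of that curve is an isolated point of the moduli space. Its tangent space is nonzero, because the normal sheaf has torsion.
\end{proof}

\section{The double point complex}\label{sec:dp}

Now let $S\to B$ be arbitrary, and let $(C\to T,P,f)$ be a family of stable maps of any genus.

\subsection{The Hilbert scheme and its diagonal}
Let $H=\Hilb^2(C/T)$, which is projective over $T$. \'Etale locally on $T$, any two points in a fiber of $C$ have a neighborhood that is a relative Cartier divisor in a smooth family of surfaces. So $H$ is locally cut out by two equations in a smooth $T$-scheme of relative dimension four. Its fibers have dimension at most two. It follows that $H$ is flat over $T$, with Cohen--Macaulay fibers of pure dimension two.

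Let $Z\subset C\times_TH$ be the universal subscheme, with projections $p\colon Z\to C$ and $q\colon Z\to H$. The map $q$ is finite and flat of degree two, so $Z$ is also flat over $T$ with Cohen--Macaulay fibers. There is an exact sequence
\begin{equation}\label{eq:Q}
0\to\sO_H\to q_*\sO_Z\to Q\to0
\end{equation}
with $Q$ invertible. The map $z\mapsto2z-\Tr(z)$ vanishes on $\sO_H$, and so defines
\[
\epsilon\colon q^*Q\to\sO_Z .
\]
Let $\Delta\subset Z$ be its zero scheme.

\begin{lemma}\label{lem:diag}
The scheme $\Delta$ is a relative Cartier divisor. It is isomorphic over $C$ to the scheme $\P(\Omega_C)$ of invertible quotients of $\Omega_C$, with $q^*Q|_\Delta=\sO(1)$. There are canonical isomorphisms
\[
Rp_*\sO_\Delta(1)\cong\Omega_C,\qquad Rp_*\sO_\Delta\cong\sO_C,\qquad Rp_*\sO_\Delta(-1)\cong\omega_C^{-1}.
\]
\end{lemma}

\begin{proof}
A point of $Z$ with values in a $T$-scheme $T'$ is a subscheme of length two with a section $x$. Locally the ideal of $x$ in this subscheme has a generator $z$, with $z^2=cz$ for some $c\in\sO_{T'}$. Then $\Tr(z)=c$, and $2z-\Tr(z)$ takes the value $-c$ at $x$. So the point lies in $\Delta$ exactly when the ideal has square zero. Such data amount to a point $x\in C(T')$ and an invertible quotient of $x^*\Omega_C$.

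This identifies $\Delta$ with $\P(\Omega_C)$. Its fibers over $T$ have dimension one. Since the fibers of $Z$ are Cohen--Macaulay, $\Delta$ is a relative Cartier divisor.

Over the smooth locus of $C/T$, the map $\Delta\to C$ is an isomorphism and the last claims are clear. Near a node, $C$ is \'etale locally given by $uv=a$ with $a\in\sO_T$, and $\Delta\subset\P^1_C$ is the divisor $v\,du+u\,dv=0$. The sequences
\[
0\to\sO(j-1)\to\sO(j)\to\sO_\Delta(j)\to0
\]
give the first two isomorphisms. They also show that $Rp_*\sO_\Delta(-1)$ is the free sheaf generated by $u/du=-v/dv$, which is a generator of $\omega_C^{-1}$. So the third isomorphism extends from the smooth locus. The extension is unique because that locus is schematically dense.
\end{proof}

\subsection{The complex}
Let $W$ be the Weil restriction of $S\times_BZ$ along $q$. It is a smooth $H$-scheme of relative dimension four, parametrizing maps to $S$ from the subschemes of length two. The constant maps form a closed subscheme $S_H=S\times_BH\subset W$. Since $S_H$ is smooth over $H$, it is regularly embedded of codimension two. The map $f\circ p$ defines a section $\phi\colon H\to W$.

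\begin{definition}
The \emph{double point complex} of $f$ is the perfect complex
\[
\sK=L\phi^*\sO_{S_H}
\]
on $H$. It is supported on $\bar\sD=\phi^{-1}(S_H)$. We put $\sD=q^{-1}(\bar\sD)$.
\end{definition}

The line bundle $\det\sO_{S_H}$ on $W$ is trivialized away from $S_H$, where the sheaf vanishes. As $S_H$ is locally defined by a regular sequence of length two, this trivialization and its inverse extend uniquely to $W$. Pulling back gives a trivialization of $\det\sK$. Thus $\sK$ is \emph{normalized} in the sense of Appendix~\ref{app}, and so is $q^*\sK$. These constructions commute with base change.

On $M^\odp_{g,n}$, the scheme $\sD$ is the locus of ordered pairs of distinct points of $C$ with the same image. The two branches at a node of the image are transverse. So there $\sK=\sO_{\bar\sD}$, and the maps $\sD\to\bar\sD\to T$ are finite \'etale. For a multiple cover $\bar\sD$ has excess dimension, and we must work with $\sK$.

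\begin{lemma}\label{lem:koszul}
The complex $Rp_*\bigl(q^*\sK\otimes^L\sO_\Delta(1)\bigr)$ is canonically represented by
\[
\sC=\bigl[\,f^*\omega_S\otimes\omega_C^{-1}\to f^*\Omega_S\xrightarrow{df}\Omega_C\,\bigr],
\]
placed in degrees $-2,-1,0$.
\end{lemma}

\begin{proof}
The pullback to $\Delta$ of the universal subscheme is $\Spec(\sO_\Delta\oplus\sO(1))$. So the pullback of $W$ is the total space of $T_S\otimes\sO(1)$ over $S\times_B\Delta$, and the constant maps form its zero section. The section $\phi$ is given by $f\circ p$ and the composite $p^*f^*\Omega_S\to p^*\Omega_C\to\sO(1)$. The Koszul resolution of the zero section now represents $q^*\sK\otimes^L\sO_\Delta(1)$ by
\[
\bigl[\,p^*f^*\omega_S\otimes\sO(-1)\to p^*f^*\Omega_S\to\sO(1)\,\bigr].
\]
By Lemma~\ref{lem:diag} its terms have no higher direct images, and their direct images are the terms of $\sC$.
\end{proof}

\section{Orienting the evaluation map}\label{sec:orient}

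\subsection{The square root}
We write sums and products of virtual complexes as in Appendix~\ref{app}. Define
\[
\sL=\lambda_H\bigl(\sK(1-Q)\bigr)=\lambda_H(\sK)\otimes\lambda_H(\sK\otimes Q)^{-1}.
\]
Let $\delta$ be the Euler characteristic of $\sK$ on the fibers of $H\to T$. It is locally constant, and on $M^\odp_{g,n}$ it is the number of nodes of the image.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Tensor the exact sequence
\begin{equation}\label{eq:cone}
0\to\bL_f\to\sC\to(f^*\omega_S\otimes\omega_C^{-1})[2]\to0
\end{equation}
with $\omega_C(P)$, and put $G=q^*Q\otimes p^*\omega_C(P)$. We obtain isomorphisms
\begin{align*}
\omega_\ev\otimes\Theta^{-1}
&\cong\lambda_C\bigl(\sC\otimes\omega_C(P)\bigr)&&\text{by \eqref{eq:cone}}\\
&\cong\lambda_Z\bigl(q^*\sK\otimes^L\sO_\Delta\otimes G\bigr)&&\text{by Lemma~\ref{lem:koszul}}\\
&\cong\lambda_Z\bigl(q^*\sK\,(1-q^*Q)\,G\bigr)&&\text{since $\epsilon$ resolves $\sO_\Delta$}\\
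&\cong\lambda_Z\bigl(q^*\sK\,(1-q^*Q)\bigr)&&\text{by Proposition~\ref{prop:cube} on $Z$}\\
&\cong\lambda_H\bigl(\sK(1-Q)\bigr)\otimes\lambda_H\bigl(\sK(1-Q)Q\bigr)&&\text{by \eqref{eq:Q}}\\
&\cong\sL^{\otimes2}&&\text{by Proposition~\ref{prop:cube} on $H$.}
\end{align*}
We normalize the composite by multiplying it by $(-1)^\delta$.

Each step is natural in $(C,P,f)$ and commutes with base change. Hence $\sL$ and the isomorphism are defined on the stack. The marked points enter only through their sum $P$, which gives equivariance under permutations.
\end{proof}

We next make the isomorphism explicit on nodal curves. Suppose that $n=d+g-1$, that $T$ maps to $M^\odp_{g,n}$, and that $\theta$ is invertible on $T$. Locally on $T$, choose $z$ such that $1,z$ is a basis of $q_*\sO_Z$ near $\bar\sD$. The isomorphism $Q\to\sO_H$ sending $z$ to $1$ is defined near $\bar\sD$, and it gives a generator $\ell_z$ of $\sL$. Put
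\[
\mu_z=\Nm_{\bar\sD/T}\bigl(\Tr(z)^2-4\Nm(z)\bigr).
\]
This is the norm of the discriminant of the double cover that separates the branches at the nodes.

\begin{proposition}\label{prop:mass}
In this situation $\ev$ is \'etale, and the isomorphism of Theorem~\ref{thm:formula} sends $\det d\,\ev$ to $\mu_z\,\theta\otimes\ell_z^{\otimes2}$.
\end{proposition}

\begin{proof}
The support of $q^*\sK$ misses $\Delta$, so $\sC$ is acyclic. After twisting by $\omega_C(P)$, all three terms of \eqref{eq:cone} have vanishing cohomology on the fibers. In particular $\bE$ is acyclic, and $\ev$ is \'etale.

The section $\det d\,\ev\otimes\theta^{-1}$ corresponds, in the first two lines of the preceding chain, to the trivialization given by acyclicity. In the third line it therefore becomes the determinant of $\epsilon$ on $\sO_\sD\otimes G$. This is $\Nm_{\sD/T}(2z-\Tr z)$ times the trivialization given by $z$. The remaining isomorphisms preserve the trivializations given by $z$, by the last assertion of Proposition~\ref{prop:cube}. Finally,
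\[
\Nm_{\sD/\bar\sD}(2z-\Tr z)=-\bigl(\Tr(z)^2-4\Nm(z)\bigr).
\]
So $\Nm_{\sD/T}(2z-\Tr z)=(-1)^\delta\mu_z$, and the normalization removes the sign.
\end{proof}

The following statement contains Theorem~\ref{thm:dP}, by Lemma~\ref{lem:hyp}.

\begin{theorem}\label{thm:general}
The conclusions of Theorem~\ref{thm:dP} hold for every $S\to B$ satisfying Hypothesis~\ref{hyp}.
\end{theorem}

\begin{proof}
Take $A$ as in Proposition~\ref{prop:theta}. Over its complement $\theta$ trivializes $\Theta$, so Theorem~\ref{thm:formula} gives an orientation. Both $A$ and $\theta$ commute with base change and with permutations.

The orientations of \cite[\S\S6 and 9]{KLSW} are defined on regular schemes in which $M^\odp_{0,n}$ is dense. On that open set they identify $\det d\,\ev$ with the discriminant of $\sD\to T$. For suitable local bases, the formula for discriminants in a tower reads
\[
\disc(\sD/T)=\disc(\bar\sD/T)^2\,\mu_z .
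\]
By Proposition~\ref{prop:mass}, their orientation and ours are therefore isomorphic at the generic points. This gives a rational isomorphism between the two square roots of $\omega_\ev$ whose square is regular and invertible. On a normal scheme, such a map is itself an isomorphism.
\end{proof}

\subsection{Twists}
Let $\sigma\to B$ be finite \'etale of degree $n$. Twisting by the associated torsor under the symmetric group gives
\[
\ev_\sigma\colon\M_{0,n}(S,D)_\sigma\to\Res_{\sigma/B}(S\times_B\sigma).
\]

\begin{corollary}\label{cor:twist}
In the setting of Theorem~\ref{thm:dP}, the map $\ev_\sigma$ is oriented away from a closed set of fiberwise codimension at least two. If $D$ is not doubled, then away from such a set $\ev_{\sigma*}\sL$ is a vector bundle with a canonical unimodular symmetric bilinear form. At a point $y$ whose preimages $u$ all lie in the twist of $M^\odp_{0,n}$, this form is
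\[
\bigoplus_{u\mapsto y}\Tr_{k(u)/k(y)}\langle\mu_z(u)\rangle .
\]
\end{corollary}

\begin{proof}
The orientation and the sets removed in Theorems~\ref{thm:dP} and~\ref{thm:structure}(1) are equivariant, so they descend to the twist. Compose the orientation with the trace $\ev_{\sigma*}\omega_{\ev_\sigma}\to\sO$. The resulting form is unimodular by duality for finite flat morphisms. At \'etale points the trace is the usual one, so Proposition~\ref{prop:mass} gives the formula.
\end{proof}

This is the weighted count of \cite{degree}, now realized by a form over any base, including $\Spec\mathbb Z$. For doubled classes $\ev$ has excess fibers over a divisor, and we claim only the orientation.

\section{Obstructions to orientability}

\subsection{Rational curves of nonpositive degree}
We work over $\C$. An involution of a stable map acts trivially on the fiber of the square of any line bundle. It acts on the fiber of $\Theta$ by $(-1)^{\chi^-}$, where $\chi^-$ is the Euler characteristic of the anti-invariant part of $R\Gamma(C,f^*\omega_S(P))$. By Theorem~\ref{thm:formula}, if $\chi^-$ is odd, then $\omega_\ev$ is not a square on any open substack containing that map.

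\begin{proof}[Proof of Theorem~\ref{thm:iff}]
One direction follows from Lemma~\ref{lem:hyp} and Theorem~\ref{thm:general}. For the other, let $\Gamma$ be a rational curve of degree $e\le0$.

Any finite set of points of $S$ lies on a free rational curve \cite[IV.3.9]{Ko}. Choose such a curve $\Gamma'$ through a point of $\Gamma$ and through $1-2e$ very general points, and let $d'$ be its degree. Free curves of degree $d'$ move in dimension $d'-1$, so $d'\ge2-2e$. The deformations of $\Gamma'$ pass through $d'-1$ general points, and they all meet $\Gamma$. Take $D=\Gamma'+2\Gamma$. Then $n=d'+2e-1$ satisfies $1\le n\le d'-1$.

Let $C'$ be the normalization of a general deformation of $\Gamma'$. Let $\rho\colon Y\to\P^1$ be a double cover of the normalization of $\Gamma$, ramified at two points $y$ and $y'$, where $y$ lies over a point of the image of $C'$. Glue $Y$ to $C'$ at $y$. The covering involution extends by the identity on $C'$. Only $Y$ contributes to $\chi^-$, and
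\[
\rho_*\sO_Y=\sO\oplus\sO(-1),\qquad \rho_*\sO_Y(y')=\sO\oplus\sO,
\]
with anti-invariant second summands.

If $e$ is odd, put all the marked points on $C'$. Then $\chi^-=\chi(\sO(-e-1))=-e$ is odd. The evaluations of these maps are dense in $S^n$.

If $e$ is even, put the first marked point at $y'$ and the others on $C'$. Then $\chi^-=\chi(\sO(-e))=1-e$ is odd. The evaluations are dense in the divisor $\Gamma\times S^{n-1}$.

In either case, no set of codimension two contains all these evaluations.
\end{proof}

\begin{remark}
Two other features of Theorem~\ref{thm:dP} cannot be improved. First, codimension two is optimal. For lines in $\P^2$, the map $\ev$ is the blow-up of the diagonal of $\P^2\times\P^2$. The bundle $\omega_\ev$ has degree $-1$ on each exceptional fiber, so $A$ must contain the diagonal.

Second, the virtual canonical bundle is needed when $D=2E$ for a $(-1)$-curve $E$. The stack $\M_{0,1}(S,2E)=\M_{0,1}(\P^1,2)$ is smooth of dimension three. At a double cover marked at a ramification point, the involution acts on the tangent space with eigenvalues $1,1,-1$. So the ordinary relative canonical bundle is not a square over any open set meeting $E$.
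\end{remark}

\subsection{Positive genus}
We use the notation of Theorem~\ref{thm:genus}; note that $m\ge4$. The Severi variety $V=M^\odp_{g,0}$ is smooth of dimension $n$, and it is irreducible by Harris \cite{Ha}. Its tangent space at $f\colon C\to\P^2$ is $H^0(C,N)$, where $N=\omega_C\otimes f^*\sO(3)$. We have
\[
\deg N=n+g-1=m^2-2\delta,\qquad \delta=\tbinom{m-1}2-g>0 .
\]
The fiber of $M^\odp_{g,n}\to V$ is the complement of the diagonals in $C^n$. The kernel and cokernel of $d\,\ev$ at $(f,P)$ are $H^0(N(-P))$ and $H^1(N(-P))$, and similarly with fewer marked points.

\begin{lemma}\label{lem:notcontracted}
The locus in $M^\odp_{g,n}$ where $\ev$ is not quasi-finite has codimension at least two.
\end{lemma}

\begin{proof}
Fix $f\in V$, with image $\Gamma$. The map $\ev$ is \'etale off the divisor
\[
\Xi=\{P\in C^n: H^0(N(-P))\ne0\}.
\]
The bundle $N$ is very ample, so the monodromy on its general divisor is the full symmetric group \cite[III.1]{ACGH}. Hence the variety of ordered divisors in $|N|$ is irreducible, and so is its projection $\Xi$. It suffices to find one point of $\Xi$, off the diagonals, where $\ev$ is quasi-finite. Suppose there is none.

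Let $s\in H^0(N)$ be general, with reduced divisor of zeros $\Sigma$. Choose $n-1$ points $P'\subset\Sigma$ with $H^0(N(-P'))=\C s$. Then $H^1(N(-P'))=0$. So the deformations of $(f,P')$ with $f(P')$ fixed form a smooth curve germ. It maps isomorphically to a germ $V_s\subset V$ tangent to $s$.

For $x\in\Sigma\setminus P'$, the point $(P',x)$ lies in $\Xi$. By assumption it lies on a curve in a fiber of $\ev$. This curve is not constant in $V$, so its germ maps onto $V_s$. Thus every member of $V_s$ passes through $f(\Sigma)$.

Let $V'\subset V$ be the set of curves whose equation, pulled back to $C$, vanishes on some divisor of $|N|$. It is closed, and it contains the germs $V_s$. Its tangent cone at $f$ therefore contains a general tangent vector. It follows that $V'=V$.

In particular, for very general $\gamma\in\PGL_3$, the set $\Omega=f^{-1}(\gamma\Gamma)$ of $m^2$ points contains a divisor $\Sigma_0\in|N|$. This is a nonempty proper subset of $\Omega$, since $\delta>0$.

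The group $\PGL_3$ acts transitively on pairs of distinct points of $\P^2$, with connected stabilizer. So the variety of triples $(\gamma,x,y)$, where $f(x)\neq f(y)$ are smooth points of both $\Gamma$ and $\gamma\Gamma$, is irreducible and dominates $C^2$. Hence the monodromy group acts $2$-transitively on $\Omega$, and its representation on the $\Q$-divisors of degree zero supported on $\Omega$ is irreducible.

The divisors that vanish in $\Pic(C)\otimes\Q$ form a subrepresentation. It is nonzero, because every translate of $\Sigma_0$ under monodromy also lies in $|N|$. So $x-y$ is torsion for all $x,y\in\Omega$. But $(x,y)$ is a very general point of $C^2$, and $g>0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:notsquare}
The line bundle $\omega_\ev$ is not a square on $M^\odp_{g,n}$.
\end{lemma}

\begin{proof}
Suppose it is, and let $C$ now be the generic curve over $V$. On the complement of the diagonals $\Delta_{ij}$ in $C^n$, the bundle $\omega_\ev$ is $N^{\boxtimes n}$. So $N^{\boxtimes n}(\sum c_{ij}\Delta_{ij})$ is a square on $C^n$ for some integers $c_{ij}$.

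Over the algebraic closure, restrict this bundle to the factors $i,j$ and take the induced endomorphism of the Jacobian $J$. This shows that $c_{ij}\cdot\mathrm{id}\in2\End(J)$. Since $J[2]\ne0$, each $c_{ij}$ is even. Thus $N^{\boxtimes n}$ is a square. Restricting to the generic fiber of $C^n\to C^{n-1}$, we find that $N$ is a square on the generic curve over $M^\odp_{g,n-1}$.

Let $\nu\ge2$ be the least even integer such that $g'=g+1-\nu\le\binom{m-2}2$. If $\nu>2$, then $\nu\le g+2-\binom{m-2}2$. From this and $0<g<\binom{m-1}2$ we get, in all cases, $g'\ge0$ and $\nu\le m-1$.

Take an irreducible nodal curve of degree $m-1$ and genus $g'$, together with a general line. Glue the normalization $C_2$ of the curve to the line $C_1$ at $\nu$ of their intersection points, and add $n-1$ general marked points. This gives an unramified stable map $f_0$ of genus $g$ with nodal image.

On each component, $H^1(C_i,\omega_{C_i}\otimes f_0^*\sO(3))=0$. So the moduli space is smooth at $f_0$, and the $\nu$ nodes can be smoothed independently. Over a small neighborhood $U$ of $f_0$, the total space of the universal curve is therefore smooth. Its fibers are reducible only where all $\nu$ nodes persist, which happens in codimension $\nu\ge2$. Hence every vertical prime divisor is pulled back from $U$.

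The generic point of $U$ is that of $M^\odp_{g,n-1}$. So the square root of $N$ extends to a line bundle on the universal curve over $U$ whose square is $N$, up to a pullback from $U$. But $N$ has odd degree $(\nu-2)+3$ on $C_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $A\subset S^n$ be closed of codimension at least two. By Lemma~\ref{lem:notcontracted}, its preimage in the smooth variety $M^\odp_{g,n}$ has codimension at least two. An orientation over $S^n\setminus A$ would therefore extend to $M^\odp_{g,n}$, contradicting Lemma~\ref{lem:notsquare}.
\end{proof}

\appendix
\section{A theorem of the cube for perfect complexes}\label{app}

We use Deligne's category $V(X)$ of virtual objects, taken here to be the fundamental groupoid of the $K$-theory of perfect complexes on $X$; see \cite[\S4]{De} and \cite{EF}. Short exact sequences give additivity isomorphisms in $V(X)$, compatibly with filtrations and with $3\times3$ diagrams. Tensor product is biadditive, and we write it as juxtaposition. Flat proper direct image is additive, and satisfies base change and the projection formula. The functor $\lambda_X$ is defined on $V(X)$, with values in graded line bundles. This formalism takes care of the signs.

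Call a perfect complex $\sK$ of rank zero \emph{normalized} if it is given a trivialization of $\det\sK$ that agrees, away from $\Supp\sK$, with the one coming from acyclicity.

\begin{proposition}\label{prop:cube}
Let $h\colon X\to T$ be a flat projective morphism of Noetherian schemes, with Cohen--Macaulay fibers of pure dimension two. Let $\sK$ be a normalized complex on $X$, and let $L_0,L_1,M_0,M_1$ be line bundles. There is an isomorphism
\[
\lambda_X\bigl(\sK(L_1-L_0)M_1\bigr)\cong\lambda_X\bigl(\sK(L_1-L_0)M_0\bigr),
\]
natural in all the data and compatible with base change.

If $\Supp\sK$ is finite over $T$, then any isomorphism $L_0\cong L_1$ defined near $\Supp\sK$ trivializes both sides, and the displayed isomorphism preserves these trivializations.
\end{proposition}

\begin{proof}
We must trivialize $\Lambda=\lambda_X\bigl(\sK(L_1-L_0)(M_1-M_0)\bigr)$.

\emph{Step 1: sheaves with finite support.} Let $\sF$ be a coherent sheaf on $X$, flat over $T$, whose support is finite over $T$. For a commutative semilocal ring, $K_0$ is the group of locally constant integer functions and $K_1$ is the group of units. So over such a ring the determinant is an equivalence from virtual objects to graded line bundles.

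Since $K$-theory commutes with filtered colimits, the trivialization of $\det\sK$ lifts to an isomorphism $\sK\cong0$ in $V(U)$, where $U$ is a neighborhood of any given fiber of $\Supp\sF$. The lift is unique after shrinking $U$. Shrinking $T$, we may assume that $U\supset\Supp\sF$. Applying the exact functor $E\mapsto Rh_*(E\otimes^L\sF)$ gives a trivialization $\tau_\sF$ of $\lambda_X(\sK\otimes^L\sF)$.

By uniqueness, these local trivializations glue, commute with base change, and are natural in $\sF$. A short exact sequence of such sheaves gives an exact sequence of functors, so $\tau_\sF$ is multiplicative in $\sF$.

\emph{Step 2: very ample differences.} Write $L_0\ll L_1$ if $L_1\otimes L_0^{-1}$ is relatively very ample and has no higher cohomology on the fibers. Suppose that $L_0\ll L_1$ and $M_0\ll M_1$. The pairs of maps $l\colon L_0\to L_1$ and $m\colon M_0\to M_1$ are parametrized by a vector bundle $\mathbb V$ over $T$. Let $\mathbb V^\circ$ be the open set where $\{l=m=0\}$ is finite.

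The complement of $\mathbb V^\circ$ has codimension at least two in each fiber. Indeed, by very ampleness, vanishing on a given curve or surface imposes at least two linear conditions. Apply this first to $l$ and the components of the fiber of $X$, and then to $m$ and the components of $\{l=0\}$.

Over $\mathbb V^\circ$, the complex $[L_0\to L_1]\otimes[M_0\to M_1]$ resolves a sheaf $\sF_{l,m}$ as in Step 1. So $\tau_{\sF_{l,m}}$ trivializes the pullback of $\Lambda$ to $\mathbb V^\circ$. Since $\mathbb V\to T$ is smooth, this section and its inverse extend uniquely to $\mathbb V$.

The complexes attached to $(l,m)$ and $(cl,cm)$ are isomorphic by powers of $c$ on their terms, inducing the identity on $\sF_{l,m}$. Hence the extended section is homogeneous under scaling. It is invertible along the zero section, so it has weight zero and comes from $T$. Call it $\tau(L_1-L_0,M_1-M_0)$. It can be computed from any single pair $(l,m)$ in $\mathbb V^\circ$.

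\emph{Step 3: additivity.} Suppose also that $L_1\ll L_2$ and $L_0\ll L_2$. After a smooth cover of $T$, choose $l$, $l'\colon L_1\to L_2$ and $m$ so that $(l,m)$ and $(l',m)$ both have finite zero schemes. There is an exact sequence
\[
0\to\sF_{l,m}\to\sF_{l'l,m}\to\sF_{l',m}\to0 .
\]
By Step 1,
\[
\tau(L_2-L_0,\,\cdot\,)=\tau(L_2-L_1,\,\cdot\,)\,\tau(L_1-L_0,\,\cdot\,).
\]
The same argument applies to the second variable.

\emph{Step 4: the general case.} Locally on $T$, choose $J\ll L_0,L_1$ and $J'\ll M_0,M_1$. Using $L_1-L_0\cong(L_1-J)-(L_0-J)$ and the analogous isomorphism for the $M_j$, trivialize $\Lambda$ by
\[
\tau=\prod_{i,j\in\{0,1\}}\tau(L_i-J,M_j-J')^{(-1)^{i+j}} .
\]
By Step 3, replacing $J$ by a sufficiently negative $J''$ introduces the same factor for $i=0$ and for $i=1$, and these cancel. The same holds for $J'$. So $\tau$ is independent of the choices. It therefore glues, is natural, and commutes with base change.

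\emph{Step 5: finite support.} Suppose that $\Supp\sK$ is finite over $T$. After a smooth cover of $T$, choose $l_i\colon J\to L_i$ not vanishing on $\Supp\sK$. Then choose $m_j\colon J'\to M_j$ so that all four pairs $(l_i,m_j)$ have finite zero schemes.

The complex $\sK$ is acyclic near $\Supp\sF_{l_i,m_j}$. Since it is normalized, $\tau(L_i-J,M_j-J')$ is the trivialization given by acyclicity. This is the one induced by the quasi-isomorphism $l_i\colon\sK\otimes J\to\sK\otimes L_i$. So $\tau$ is induced by the isomorphism $l_1/l_0\colon L_0\to L_1$ near $\Supp\sK$.

Any other such isomorphism differs from this one by a unit near $\Supp\sK$. Locally on $T$, the bundles $M_0$ and $M_1$ are isomorphic near $\Supp\sK$. So the unit rescales the trivializations of the two sides by the same factor.
\end{proof}

\begin{thebibliography}{KLSW23b}

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

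\bibitem[AO01]{AO} D.~Abramovich and F.~Oort, Stable maps and Hurwitz schemes in mixed characteristics, \emph{Contemp. Math.} 276 (2001), 89--100.

\bibitem[BF97]{BF} K.~Behrend and B.~Fantechi, The intrinsic normal cone, \emph{Invent. Math.} 128 (1997), 45--88.

\bibitem[BLRT23]{BLRT} R.~Beheshti, B.~Lehmann, E.~Riedl and S.~Tanimoto, Rational curves on del Pezzo surfaces in positive characteristic, \emph{Trans. Amer. Math. Soc. Ser. B} 10 (2023), 407--451; arXiv:2110.00596.

\bibitem[Del87]{De} P.~Deligne, Le d\'eterminant de la cohomologie, \emph{Contemp. Math.} 67 (1987), 93--177.

\bibitem[dJS06]{dJS} A.~J. de Jong and J.~Starr, Divisor classes and the virtual canonical bundle for genus $0$ maps, arXiv:math/0602642.

\bibitem[Duc05]{Du} F.~Ducrot, Cube structures and intersection bundles, \emph{J. Pure Appl. Algebra} 195 (2005), 33--73.

\bibitem[EF23]{EF} D.~Eriksson and G.~Freixas i Montplet, Deligne--Riemann--Roch and intersection bundles, arXiv:2305.13129.

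\bibitem[Elk89]{El} R.~Elkik, Fibr\'es d'intersections et int\'egrales de classes de Chern, \emph{Ann. Sci. \'Ecole Norm. Sup.} 22 (1989), 195--226.

\bibitem[Har86]{Ha} J.~Harris, On the Severi problem, \emph{Invent. Math.} 84 (1986), 445--461.

\bibitem[IKS03]{IKS03} I.~Itenberg, V.~Kharlamov and E.~Shustin, Welschinger invariant and enumeration of real rational curves, arXiv:math/0303378.

\bibitem[IKS14]{IKS17} I.~Itenberg, V.~Kharlamov and E.~Shustin, Welschinger invariants revisited, arXiv:1409.3966.

\bibitem[Kle90]{Kl} S.~Kleiman, Multiple-point formulas II: the Hilbert scheme, in \emph{Enumerative geometry (Sitges, 1987)}, Lecture Notes in Math. 1436, Springer, 1990.

\bibitem[KLSW23a]{KLSW} J.~L. Kass, M.~Levine, J.~P. Solomon and K.~Wickelgren, A relative orientation for the moduli space of stable maps to a del Pezzo surface, arXiv:2307.01941, version of March 2026.

\bibitem[KLSW23b]{degree} J.~L. Kass, M.~Levine, J.~P. Solomon and K.~Wickelgren, A quadratically enriched count of rational curves, arXiv:2307.01936.

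\bibitem[KM76]{KM} F.~Knudsen and D.~Mumford, The projectivity of the moduli space of stable curves I, \emph{Math. Scand.} 39 (1976), 19--55.

\bibitem[Kol96]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lev18]{Le} M.~Levine, Toward an algebraic theory of Welschinger invariants, arXiv:1808.02238.

\bibitem[Pui07]{Pu} N.~Puignau, First Stiefel--Whitney class of real moduli spaces of stable maps to a convex surface, arXiv:0710.2821.

\bibitem[Sol06]{So} J.~P. Solomon, Intersection theory on the moduli space of holomorphic curves with Lagrangian boundary conditions, arXiv:math/0606429.

\bibitem[Wel05]{W} J.-Y. Welschinger, Invariants of real symplectic $4$-manifolds and lower bounds in real enumerative geometry, \emph{Invent. Math.} 162 (2005), 195--234.

\end{thebibliography}
\end{document}
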